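\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\step}[1]{\medskip\noindent{\em #1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{\Large\bf Competitive exclusion in the chemostat for all increasing growth rates and removal rates up to twice the dilution rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Whether competitive exclusion holds in the chemostat with general increasing growth rates and different removal rates is a question that goes back to the late 1970s. The known positive answers either restrict the shape of the growth rates or ask that the removal rates be close to the dilution rate, with a tolerance that depends on the growth rates. We prove exclusion for \emph{all} increasing growth rates and any number of species, as soon as no removal rate exceeds twice the dilution rate.

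The result holds for a continuum of phenotypic traits and for variable yields, under a monotonicity condition on the uptake and growth rates of each trait separately. The proof uses no Lyapunov functional. It rests on a mean value inequality in time, satisfied by a combination of the nutrient concentration, its derivative and its moving average. As a consequence we obtain the rare mutation limit of these models, with a dynamic nutrient and without concavity assumptions.
\end{abstract}

\section{Introduction}
\label{sec:intro}

When several populations feed on one nutrient, the \emph{competitive exclusion principle} predicts that the only survivor is the one able to live on the lowest concentration. The reference model is the chemostat \cite{SW}. For a population structured by a trait $x$, it reads
\begin{align}
&\p_t n(t,x)=n\,R\big(x,S(t)\big), \label{eq:n}\\[3pt]
&\frac{d}{dt}S(t)=D\big(S_0-S(t)\big)-\int \eta\big(x,S(t)\big)\,n(t,dx). \label{eq:S}
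\end{align}
Here $S$ is the nutrient concentration, $S_0>0$ its input value and $D>0$ the dilution rate. Individuals with trait $x$ have the net growth rate $R(x,S)$ and the uptake rate $\eta(x,S)$. The classical case is that of finitely many species with growth rates $g_i$, removal rates $D_i$ and constant yields $y_i$,
\begin{equation}
\dot n_i=\big(g_i(S)-D_i\big)n_i\quad(1\le i\le N),\qquad
\dot S=D(S_0-S)-\sum_{i=1}^N\frac{g_i(S)}{y_i}\,n_i .
\label{eq:cl}
\end{equation}
Mortality makes $D_i$ larger than $D$, and retention of the biomass makes it smaller.

One expects convergence to the Evolutionary Stable Distribution. When there is a single fittest trait $\bar x$, this means
\begin{equation}
S(t)\to\bar S,\qquad n(t)\rightharpoonup\bar\rho\,\delta(x-\bar x),\qquad\text{where}\quad \max_xR(x,\bar S)=0=R(\bar x,\bar S).
\label{eq:esd}
\end{equation}

For \eqref{eq:cl}, this was proved for Monod growth rates by Hsu, Hubbell and Waltman \cite{HHW} when $D_i=D$, and by Hsu \cite{Hsu} for all $D_i$. General growth rates with $D_i=D$ were treated by Armstrong and McGehee \cite{AM} and by Butler and Wolkowicz \cite{BW}, thanks to a conservation law for the total mass. For different removal rates this law is lost, and two kinds of results are available. Lyapunov functions apply when the growth rates of the competitors satisfy joint inequalities \cite{WL,SM,Sari}. The theorems of Wolkowicz and Xia \cite{WX} and of Li \cite{Li} apply when the $D_i$ are close to $D$. Their tolerance depends on the growth rates, for instance through the gap between the two lowest break-even concentrations, and this gap vanishes for a continuum of traits. The problem of general increasing $g_i$ with different $D_i$ is stated in \cite{DLS,Sari,RV}.

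For continuous traits, \eqref{eq:esd} has been obtained from Lyapunov functionals in models with a special structure \cite{CJR}, and from total variation bounds when all removal rates equal $D$ and the yields do not depend on $S$ \cite{Pbook,LP}. Lorz and Perthame \cite{LP} also treat a nutrient that reacts fast and depends on the population only through its total size. They ask for general assumptions on the growth and uptake rates that imply \eqref{eq:esd}, and they raise the question of the rare mutation limit. Some assumption is needed, since variable yields can produce limit cycles \cite{PW,APW}.

We prove \eqref{eq:esd} under the structural condition
\begin{equation}
R(x,\cdot)\ \text{is increasing},\qquad R\ge-2D,\qquad \frac{\eta(x,\cdot)}{2D+R(x,\cdot)}\ \text{is nondecreasing}.
\label{eq:struct}
\end{equation}
It involves no comparison between different traits and no small parameter. For \eqref{eq:cl} with increasing $g_i$, it reduces to $D_i\le 2D$. It thus allows any degree of retention, and any death rates up to the dilution rate. We make no claim about larger removal rates.

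Section~\ref{sec:cl} states the result for \eqref{eq:cl} and explains the method in a simple case. The general statement is Theorem~\ref{th:main}, proved in Section~\ref{sec:gen}. Section~\ref{sec:mut} deals with rare mutations.

\section{The chemostat with different removal rates}
\label{sec:cl}

In \eqref{eq:cl}, let $y_i>0$, and let $g_i$ be locally Lipschitz and strictly increasing on $[0,\infty)$ with $g_i(0)=0$. The break-even concentration $\lambda_i$ is defined by $g_i(\lambda_i)=D_i$, with $\lambda_i=\infty$ if there is no solution.

\begin{theorem}\label{th:cl}
Assume that $0<D_i\le 2D$ for all $i$, that $\lambda_1<S_0$, and that $\lambda_1<\lambda_i$ for $i\ge2$. Then every nonnegative solution of \eqref{eq:cl} with $n_1(0)>0$ satisfies, as $t\to\infty$,
$$
S(t)\to\lambda_1,\qquad n_1(t)\to\frac{y_1D(S_0-\lambda_1)}{D_1},\qquad n_i(t)\to0\quad(i\ge2).
$$
\end{theorem}

\begin{proof}
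As long as $S\ge S_0$, the function $n_1$ increases and $\dot S\le-g_1(S_0)n_1(0)/y_1$. Hence $0<S\le S_0$ after a finite time. We then apply Theorem~\ref{th:main} below with $\X=\{1,\dots,N\}$, $R=g_i-D_i$ and $\eta=g_i/y_i$. Its assumptions hold because $g_i/(2D-D_i+g_i)$ is nondecreasing.
\end{proof}

To see the idea, take $D=1$ and $D_i=2$ for all $i$, and let us show that $S$ is constant on any periodic solution. With $X=\sum n_i/y_i$ we have $\dot S+S+\dot X+2X=S_0$. Therefore the functions $P=2(S+X)-S_0$, $Y=S_0-2X$ and $Z=P+2\dot S$ satisfy
\begin{equation}
\dot P=Y-P,\qquad \dot Y=Z-Y,\qquad 2S=Y+P .
\label{eq:PYZ}
\end{equation}
For $a<b$ and $T=b-a$, differentiating $e^{r-b}\big((r-a)Y(r)-P(r)\big)$ gives
\begin{equation}
J:=\int_a^b(r-a)e^{r-b}Z(r)\,dr=T\,Y(b)-P(b)+e^{-T}P(a).
\label{eq:J}
\end{equation}
The weight in this integral has total mass $T-1+e^{-T}$.

Suppose that $Z$ is not constant, and let $b$ be a maximum point of $Z$. By \eqref{eq:PYZ} and periodicity, $P<Z(b)$ at all times, so that $\dot S(b)>0$. Let $a$ be the last time before $b$ with $S(a)=S(b)$. On $[a,b]$ we have $S\le S(b)$, so each growth rate is at most its value at time $b$. Hence $n_i(a)\ge n_i(b)\exp\big(-T(g_i(S(b))-2)\big)\ge n_i(b)-T\dot n_i(b)$. Summing over $i$ gives $T\dot Y(b)\le Y(b)-Y(a)=P(a)-P(b)$. By \eqref{eq:J}, this is the mean value inequality
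\begin{equation}
T\,Z(b)\le J+(1-e^{-T})P(a).
\label{eq:mv0}
\end{equation}
The right-hand side is strictly smaller than $TZ(b)$, a contradiction. So $Z$ is constant, and so is $S$.

Two difficulties remain. When the $D_i$ differ, there is no closed relation between $S$ and the total biomass. Also, the absence of periodic solutions does not imply convergence.

\section{The general setting}
\label{sec:gen}

We solve the first difficulty by using a different weighted biomass for each nutrient level. We solve the second with a quantitative form of the above maximum principle.

\subsection{Assumptions and main result}

The trait space $\X$ is a closed subset of $\R^d$, for instance a finite set or $\R^d$ itself. The initial data satisfy
\begin{equation}
0<S(0)\le S_0,\qquad n(0)=n^0\ \text{is a finite nonnegative measure on }\X .
\label{as:id}
\end{equation}
Equation \eqref{eq:n} means that $n(t)=n^0\exp\int_0^tR(\cdot,S(r))\,dr$, and we write $\rho(t)=\int n(t,dx)$.

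The functions $R$ and $\eta$ are bounded and continuous on $\X\times[0,S_0]$, and Lipschitz in $S$ uniformly in $x$. We assume
\begin{align}
&\sup_xR(x,0)<0,\qquad \inf_x\big[R(x,s')-R(x,s)\big]>0\quad\text{for } s<s', \label{as:R}\\
&\eta(x,0)=0,\qquad \inf_x\eta(x,s)>0\quad\text{for } s>0, \label{as:eta}\\
&R(x,0)\ge-2D,\qquad s\mapsto c(x,s):=\frac{\eta(x,s)}{2D+R(x,s)}\ \text{ is nondecreasing on }(0,S_0]. \label{as:c}
\end{align}
The general chemostat of \cite{LP} has $R=\eta^n-D$ and $\eta=S\eta^S$, with $\eta^n\geq0$. There \eqref{as:c} asks that $S\eta^S/(D+\eta^n)$ be nondecreasing in $S$.

The limiting concentration is
$$
\bar S:=\max\big\{s\in[0,S_0]\ :\ R(x,s)\le0\ \text{ for all }x\in\supp n^0\big\}>0 .
$$

\begin{theorem}\label{th:main}
Assume \eqref{as:id}--\eqref{as:c}. Then, as $t\to\infty$, the solution of \eqref{eq:n}--\eqref{eq:S} satisfies
$$
S(t)\to\bar S,\qquad \int\eta(x,\bar S)\,n(t,dx)\to D(S_0-\bar S),\qquad n\big(t,\{R(\cdot,\bar S)\le-\gamma\}\big)\to0\quad\forall\gamma>0 .
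$$
In particular, suppose that there is $\bar x\in\X$ such that the supremum of $R(\cdot,\bar S)$ over $\supp n^0\setminus O$ is negative for every neighbourhood $O$ of $\bar x$. Then, in the weak sense of measures,
$$
n(t)\rightharpoonup\bar\rho\,\delta(x-\bar x),\qquad \bar\rho=\frac{D(S_0-\bar S)}{\eta(\bar x,\bar S)} .
$$
\end{theorem}

The population therefore dies out exactly when $\bar S=S_0$. In the proof we rescale time so that $D=1$.

\subsection{A priori bounds}
\label{sec:bounds}

The function $\eta=(2+R)c$ is nondecreasing in $S$. By \eqref{as:R}, $R$ is uniformly negative for small $S$. By \eqref{as:eta}, $\eta$ is uniformly positive for the other values of $S$. Hence $R\le A\eta-c_0$ for some constants $A,c_0>0$, and
$$
\frac{d}{dt}(\rho+AS)\le-c_0\rho+AS_0 .
$$
The interval $[0,S_0]$ is invariant for $S$, so $\rho$ is bounded. It follows that $\dot S\ge S_0-CS$. The solution, which exists locally by the contraction principle, is thus global, and there are constants such that
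\begin{equation}
\rho(t)\le\rho_M,\qquad 0<S_m\le S(t)\le S_0 .
\label{eq:bounds}
\end{equation}
Consequently $S$, the total uptake $U(t):=\int\eta(x,S(t))\,n(t,dx)$, and $\dot S=S_0-S-U$ are bounded and Lipschitz on $[0,\infty)$.

\subsection{A mean value inequality}

We now define $P$, $Y$, $Z$ from the nutrient alone:
$$
\dot P=2(S-P),\quad P(0)=S(0),\qquad Y:=2S-P,\qquad Z:=P+2\dot S .
$$
These functions are bounded and Lipschitz, and they satisfy \eqref{eq:PYZ} and \eqref{eq:J}. By \eqref{eq:PYZ}, the upper limits of $Y$, $P$ and $S$ are at most
$$
Z_\infty:=\limsup_{t\to\infty}Z(t).
$$

For each level $s\in[S_m,S_0]$ we set
$$
X_s(t):=\int c(x,s)\,n(t,dx),\qquad B_s:=2(S+X_s)-S_0,\qquad \Phi_s:=2B_s-P .
$$
By \eqref{as:R} and \eqref{as:c}, $2+R$ is uniformly positive on $\X\times[S_m,S_0]$. So $\Phi_s(t)$ is bounded, and it is Lipschitz in $s$ uniformly in $t$. We compute
$$
\dot X_s+2X_s=U+w_s,\qquad w_s:=\int\big(c(x,s)-c(x,S)\big)\big(2+R(x,S)\big)\,n(t,dx),
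$$
and therefore
\begin{equation}
\dot B_s=2(S-B_s)+2w_s,\qquad \dot\Phi_s=2(S-\Phi_s)+4w_s .
\label{eq:B}
\end{equation}
Assumption \eqref{as:c} gives the sign of the error term:
\begin{equation}
w_s\ge0\ \text{ when } S\le s,\qquad w_s\le0\ \text{ when } S\ge s .
\label{eq:sign}
\end{equation}

A \emph{dip at level $s$} is an interval $[a,b]$, with $a<b$, such that $S\le s$ on $[a,b]$ and $S(b)=s$. For a dip we write $T=b-a$ and $\theta=s-S(a)\ge0$, and $J$ is the integral in \eqref{eq:J}.

\begin{lemma}\label{lm:dip}
For every dip $[a,b]$ at level $s$,
\begin{align}
(1+2T)\,\Phi_s(b)&\le\Phi_s(a)+T\,Y(b)+J+(1-e^{-T})P(a)+4\theta, \label{eq:mv1}\\
T\,Z(b)&\le J+\alpha P(a)+\beta\,\Phi_s(a)+2\theta, \label{eq:mv2}
\end{align}
where
$$
\alpha=\tfrac12(1-e^{-T})^2+Te^{-2T}>0,\qquad \beta=\tfrac12\big(1-(1+2T)e^{-2T}\big)>0,\qquad \alpha+\beta=1-e^{-T}.
$$
\end{lemma}

In each inequality the two sides have the same total weight, apart from the term in $\theta$. We may therefore subtract a common constant from $P$, $Y$, $Z$ and $\Phi_s$.

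\begin{proof}
We drop the index $s$. Since $R$ is increasing in $S$,
$$
n(a)\ge e^{-TR(\cdot,s)}\,n(b)\ge\big(1-TR(\cdot,s)\big)\,n(b).
$$
Integration against $c(\cdot,s)$ gives $X(a)\ge X(b)-T\dot X(b)$. We have $2X(a)-2X(b)=B(a)-B(b)+2\theta$. Since $w(b)=0$, we also have $\dot X(b)=s-B(b)-\dot S(b)$. Hence
\begin{equation}
(1+2T)\big(B(b)-s\big)+2T\dot S(b)\le B(a)-s+2\theta .
\label{eq:tangent}
\end{equation}

Now $\dot S(b)\ge0$ and $2s=Y(b)+P(b)$, so twice \eqref{eq:tangent} yields
$$
(1+2T)\big(\Phi(b)-Y(b)\big)\le\Phi(a)+P(a)-Y(b)-P(b)+4\theta .
$$
Eliminating $P(b)$ with \eqref{eq:J} gives \eqref{eq:mv1}.

Next, \eqref{eq:B} and \eqref{eq:sign} give $\frac{d}{dt}(B-P)\ge-2(B-P)$ on $[a,b]$, so that
$$
B(b)\ge P(b)+e^{-2T}\big(B(a)-P(a)\big).
$$
We insert this in \eqref{eq:tangent}, together with $2\dot S(b)=Z(b)-P(b)$ and $2s=Y(b)+P(b)$, and find
$$
T\,Z(b)\le T\,Y(b)-P(b)+P(a)+2\beta\big(B(a)-P(a)\big)+2\theta .
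$$
By \eqref{eq:J} and the identity $2(B-P)=\Phi-P$, this is \eqref{eq:mv2}.
\end{proof}

\subsection{A quantitative maximum principle}

We say that a pair $(t_*,M)$ is \emph{admissible} if $P,Y,Z\le M$ on $[t_*,\infty)$ and
$$
\Phi_s(t_*)+8\big(s-S(t_*)\big)_+\le M\qquad\text{for all } s\in S\big([t_*,\infty)\big).
$$
Increasing $M$ preserves admissibility. We first use \eqref{eq:mv1} to control $\Phi_s$.

\begin{lemma}\label{lm:Phi}
Let $(t_*,M)$ be admissible and $s\in S([t_*,\infty))$. Let $t_*\le t_1\le t$ and $\mu\le M$ be such that $S(t)\ge s$ and $P,Y,Z\le\mu$ on $[t_1,t]$. Then
$$
\Phi_s(t)\le\mu+\frac{3(M-\mu)}{1+2(t-t_1)} .
$$
In particular, $\Phi_s(t)\le M$ whenever $t\ge t_*$ and $S(t)\ge s$.
\end{lemma}

\begin{proof}
Let $t_2$ be the first time in $[t_1,t]$ at which $S\ge s$.

\step{1st step. Decay after $t_2$.}
Consider the Lipschitz function $f(r)=\big(1+2(r-t_2)\big)\big(\Phi_s(r)-\mu\big)_+$ on $[t_2,t]$. On this interval $S=(Y+P)/2\le\mu$. Where $S\ge s$, \eqref{eq:B} and \eqref{eq:sign} give $\dot\Phi_s\le-2(\Phi_s-\mu)$, so $\dot f\le0$ almost everywhere on that set. Each component $(a,b)$ of its complement has $S(a)=S(b)=s$. There \eqref{eq:mv1} gives $(1+2T)(\Phi_s(b)-\mu)\le\Phi_s(a)-\mu$, and hence $f(b)\le f(a)$. Summing these contributions, we obtain
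\begin{equation}
\big(\Phi_s(t)-\mu\big)_+\le\frac{\big(\Phi_s(t_2)-\mu\big)_+}{1+2(t-t_2)} .
\label{eq:decay}
\end{equation}

\step{2nd step. The case $\mu=M$.}
We may take $t_1=t_*$. If $t_2=t_*$, then $\Phi_s(t_2)\le M$ by admissibility. Otherwise the same bound follows from admissibility and \eqref{eq:mv1} on the dip $[t_*,t_2]$. By \eqref{eq:decay}, $\Phi_s(t)\le M$.

\step{3rd step. The general case.}
Let $K=M-\mu$ and $\ell=t_2-t_1$. By \eqref{eq:decay} it suffices to prove that $\Phi_s(t_2)-\mu\le3K/(1+2\ell)$. For $\ell=0$ this follows from the 2nd step. For $\ell>0$, let $a$ be the last time in $[t_*,t_1]$ at which $S=s$, or $a=t_*$ if there is none. Then $[a,t_2]$ is a dip of length $T\ge\ell$. By the 2nd step or by admissibility, $\Phi_s(a)+4\theta\le M$. We have $Y(t_2)\le\mu$, and only the part $[a,t_1]$ of the integral $J$ can exceed the level $\mu$. So \eqref{eq:mv1} gives
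$$
\Phi_s(t_2)-\mu\le\frac{K+KTe^{-\ell}+K}{1+2T}\le\frac{2K}{1+2\ell}+\frac{Ke^{-\ell}}2\le\frac{3K}{1+2\ell}.
$$
This proves the lemma.
\end{proof}

\begin{lemma}\label{lm:adm}
For every $M>Z_\infty$ there is $t_*$ such that $(t_*,M)$ is admissible.
\end{lemma}

\begin{proof}
The pair $(0,M_0)$ is admissible for some large $M_0\ge M$. Fix $\mu\in(Z_\infty,M)$, and $t_1$ such that $P,Y,Z\le\mu$ on $[t_1,\infty)$. By Lemma~\ref{lm:Phi}, for all large $t$ we have $\Phi_s(t)\le(\mu+M)/2$ for every $s\in S([0,\infty))$ with $s\le S(t)$. Among these times, we can choose $t_*\ge t_1$ such that $\kappa:=\sup_{t\ge t_*}S(t)-S(t_*)$ is as small as we wish. The remaining levels satisfy $S(t_*)<s\le S(t_*)+\kappa$. For them, Lipschitz continuity in $s$ gives
$$
\Phi_s(t_*)+8\big(s-S(t_*)\big)\le\frac{\mu+M}2+C\kappa ,
$$
which is at most $M$ for small $\kappa$.
\end{proof}

The next estimate is the core of the proof. It says that $Z$ can only rise slowly through a level that it has not exceeded for a long time. It is essential that the bound is proportional to the distance to $M$.

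\begin{proposition}\label{pr:record}
There is a universal constant $C_0$ with the following property. Let $(t_*,M)$ be admissible, $0<\tau\le1$, $h\ge0$, $L>0$ and $b-L\ge t_*+1$. Assume that $Z\le Z(b)$ on $[b-L,b]$, and that $Z\le Z(b)-h$ on an interval $I\subset[b-L,b]\cap[b-2,b]$ of length $\tau$. Then
$$
\tau^2h\le C_0\,\frac{M-Z(b)}{L}.
$$
\end{proposition}

\begin{proof}
In this proof $C$ denotes universal constants. Set $\mu=Z(b)$, $K=M-\mu$ and $t_0=b-L$. The function $\omega(u)=(1+u)e^{-u}$ is decreasing on $[0,\infty)$, with $\omega(u)\le\min(1,C/u)$. Solving \eqref{eq:PYZ} from time $t_0$ gives, for $t\in[t_0,b]$,
\begin{equation}
Y(t)-\mu\le K\omega(t-t_0),\qquad P(t)-\mu\le K\omega(t-t_0)-h\,G(t),
\label{eq:duh}
\end{equation}
where
$$
G(t):=\int_{I\cap(-\infty,t]}(t-r)e^{r-t}\,dr .
$$

\step{1st step. The case $\dot S(b)\le0$.}
Then $\mu\le P(b)$, so $hG(b)\le CK/L$. We conclude because $G(b)\ge e^{-2}\tau^2/2$.

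\step{2nd step. The dip that ends at $b$.}
From now on $\dot S(b)>0$, and we set $s=S(b)$. Let $a$ be the last time in $[t_*,b)$ at which $S=s$, or $a=t_*$ if there is none. Then $[a,b]$ is a dip. By Lemma~\ref{lm:Phi} or by admissibility, $\Phi_s(a)+8\theta\le M$. If $\theta>0$, then $a=t_*$, so $T\ge1$ and $\beta\ge\frac12(1-3e^{-2})\ge\frac14$. Thus $2\theta\le8\beta\theta$ in all cases, and \eqref{eq:mv2} gives
\begin{equation}
0\le\int_a^b(r-a)e^{r-b}\big(Z(r)-\mu\big)\,dr+\alpha\big(P(a)-\mu\big)+\beta\big(\Phi_s(a)+8\theta-\mu\big).
\label{eq:three}
\end{equation}
The integral is at most
$$
KTe^{-L}-hH,\qquad H:=\int_{I\cap[a,b]}(r-a)e^{r-b}\,dr .
$$

\step{3rd step. The terms at time $a$.}
We claim that the last two terms of \eqref{eq:three} add up to at most $CKT/L-\alpha hG(a)$.

If $T\ge L/2$, we use $\Phi_s(a)+8\theta-\mu\le K$ and $P(a)-\mu\le K-hG(a)$. The latter also holds when $a<t_0$, because then $G(a)=0$. The claim follows from $\alpha+\beta\le1\le2T/L$.

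If $T<L/2$, then $a>t_0+L/2$ and $\theta=0$. By \eqref{eq:duh}, $P(a)-\mu\le CK/L-hG(a)$. Also by \eqref{eq:duh}, $P$, $Y$ and $Z$ are at most $\mu+K\omega(L/4)\le M$ on $[t_0+L/4,a]$. Lemma~\ref{lm:Phi} on this interval gives $\Phi_s(a)-\mu\le CK/L$. The claim follows from $\alpha+\beta\le T$.

\step{4th step. Conclusion.}
We have obtained $h\big(H+\alpha G(a)\big)\le CKT/L$. If $T\ge4$, then $r-a\ge T/2$ on $I$, and $H\ge e^{-2}\tau T/2$. If $T\le4$, then $1\ge\alpha\ge e^{-8}T$, and
$$
H+\alpha G(a)\ge e^{-10}\,T\int_I|r-a|\,dr\ge e^{-10}\,T\,\frac{\tau^2}4 .
$$
In both cases $\tau^2h\le CK/L$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

The case $n^0=0$ is trivial, and we exclude it. By \eqref{as:R}, the function $R^*(s):=\sup_{x\in\supp n^0}R(x,s)$ is Lipschitz and strictly increasing, and $R^*(\bar S)\le0$.

\step{1st step. The upper limit of $Z$ is reached on average.}
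We prove that
\begin{equation}
\limsup_{t\to\infty}\frac1t\int_0^tZ(r)\,dr=Z_\infty .
\label{eq:mean}
\end{equation}
Fix $\gamma>0$. Choose $\tau\in(0,1]$ such that $Z$ varies by at most $\gamma$ on intervals of length $\tau$. Then choose $\kappa\in(0,\gamma/2)$ so small that
\begin{equation}
\gamma\,\ln\frac{\gamma}{2\kappa}\ge\frac{C_0}{\tau^3}.
\label{eq:kappa}
\end{equation}
By Lemma~\ref{lm:adm} there is an admissible pair $(t_*,Z_\infty+\kappa/2)$. We put $M=Z_\infty+\kappa$ and, for $k\ge0$,
$$
I_k=\big[t_*+1+k\tau,\ t_*+1+(k+1)\tau\big],\qquad q_k=M-\max_{I_k}Z>0 .
$$

Suppose that $k\ge1$ and $q_k<q_{k-1}$. Let $L_k\in\{1,\dots,k\}$ be the largest integer such that $q_j\ge q_k$ for $k-L_k\le j<k$. We apply Proposition~\ref{pr:record} at a maximum point $b$ of $Z$ on $I_k$. We take for $b-L$ the left end of $I_{k-L_k}$, and $I=I_{k-1}$, $h=q_{k-1}-q_k$. Since $L\ge\tau L_k$, this gives
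\begin{equation}
L_k\ln\frac{q_{k-1}}{q_k}\le L_k\,\frac{q_{k-1}-q_k}{q_k}\le\frac{C_0}{\tau^3}.
\label{eq:log}
\end{equation}

There are arbitrarily large integers $m$ with $q_m\le2\kappa$. Fix one of them, and let $\ell\in[2\kappa,\gamma]$. The set $\{j<m:\ q_j>\ell\}$ is a union of maximal runs of consecutive integers. Each run is followed by an index $k\le m$ with $q_k\le\ell<q_{k-1}$, and its length is at most $L_k$. Hence
$$
\#\{j<m:\ q_j>\gamma\}\le\sum_{1\le k\le m,\ q_k\le\ell<q_{k-1}}L_k .
$$
We integrate with respect to $d\ell/\ell$ on $[2\kappa,\gamma]$ and use \eqref{eq:log}:
$$
\#\{j<m:\ q_j>\gamma\}\,\ln\frac\gamma{2\kappa}\le\frac{C_0\,m}{\tau^3}.
$$
By \eqref{eq:kappa}, at most $\gamma m$ indices $j<m$ have $q_j>\gamma$. For all the others, $Z\ge Z_\infty-2\gamma$ on $I_j$. As $Z$ is bounded and $\gamma$ is arbitrary, \eqref{eq:mean} follows.

\step{2nd step. The upper limit of $S$.}
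The function $Z-S=2\dot S-\dot P/2$ has a bounded primitive, so \eqref{eq:mean} also holds with $S$ in the integral. Since $\limsup S\le Z_\infty$, we deduce that $\limsup S=Z_\infty$, and that along some sequence $t_j\to\infty$
$$
\frac1{t_j}\int_0^{t_j}|S(r)-Z_\infty|\,dr\to0 .
$$
Because $R$ is uniformly Lipschitz in $S$,
$$
\rho_M\ge\rho(t_j)\ge e^{-o(t_j)}\int e^{t_jR(x,Z_\infty)}\,n^0(dx).
$$
This forces $R(\cdot,Z_\infty)\le0$ on $\supp n^0$. Therefore $\limsup S\le\bar S$.

\step{3rd step. The lower limit of $S$.}
Let $V(t)=\int\eta(x,\bar S)\,n(t,dx)$ and $V^*=\limsup V$. We claim that $V^*\le S_0-\bar S$. We may assume $V^*>0$. Take a new sequence $t_j\to\infty$ with $V(t_j)\to V^*$. From $\dot V\le R^*(S)V$ we get
$$
\liminf_{j\to\infty}\int_{t_j-1}^{t_j}R^*\big(S(r)\big)\,dr\ge0 .
$$
Now $S$ is Lipschitz, $\limsup S\le\bar S$, and $R^*<0$ on $[0,\bar S)$. Hence $S(t_j+\cdot)\to\bar S$ uniformly on $[-1,0]$. Since $\dot S$ is Lipschitz, $\dot S(t_j)\to0$, and \eqref{eq:S} gives $V^*=S_0-\bar S$. This proves the claim.

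As $\eta$ is nondecreasing and Lipschitz in $S$, the 2nd step gives $U\le V+o(1)$. Thus $\dot S\ge\bar S-S-o(1)$, and $\liminf S\ge\bar S$.

\step{4th step. Conclusion.}
We have proved that $S(t)\to\bar S$. Since $\dot S$ is Lipschitz, $\dot S\to0$, and so $V\to S_0-\bar S$. On the set $\{R(\cdot,\bar S)\le-\gamma\}$ the growth rate is eventually below $-\gamma/2$, so the mass of this set tends to zero. The last assertion of the theorem follows from these two facts. \qed

\section{Rare mutations}
\label{sec:mut}

We now take $\X=\R^d$ and add mutations, in the scaling of \cite{DJMP,PB,LP}:
\begin{equation}
\left\{\begin{aligned}
&\e\,\p_tn_\e-\e^2\Delta n_\e=n_\e\,R\big(x,S_\e(t)\big),\\
&\e\,\dot S_\e=D(S_0-S_\e)-\int\eta(x,S_\e)\,n_\e\,dx .
\end{aligned}\right.
\label{eq:mut}
\end{equation}
The difficulty in the limit $\e\to0$ is to rule out fast oscillations of $S_\e$. For quasi-static models this is done with total variation bounds \cite{PB,BMP}. Lorz, Perthame and Taing \cite{LPT} extend that approach to a dynamic nutrient driven by the total population, under additional smallness or concavity assumptions. We show that Theorem~\ref{th:main} can replace such bounds. Describing fast variables by Young measures is classical \cite{AV}, and identifying the limit through the equilibria of the selection dynamics is in the spirit of \cite{CJ}.

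Besides the assumptions of Section~\ref{sec:gen} on $R$ and $\eta$, we suppose that
\begin{equation}
R\in C^2(\R^d\times\R),\quad \p_SR>0,\quad \sup_{0\le S\le S_0}\|R(\cdot,S)\|_{W^{2,\infty}}<\infty,\quad R(x,S_0)>0\quad\forall x .
\label{as:mut}
\end{equation}
Then $R(x,\lambda(x))=0$ defines a continuous function $\lambda:\R^d\to(0,S_0)$. We set $u_\e=\e\ln n_\e$. We take $S_\e(0)\in(0,S_0]$ independent of $\e$, and $u_\e(0,\cdot)=u_\e^0$ with
\begin{equation}
\begin{gathered}
|\nabla u^0_\e|\le C,\qquad u_\e^0\le C-\frac{|x|}C,\qquad \int e^{u_\e^0/\e}\,dx\le C,\\
u_\e^0\to u^0\ \text{ locally uniformly},\qquad \max u^0=0 .
\end{gathered}
\label{as:u0}
\end{equation}
The limit is the constrained Hamilton--Jacobi equation
\begin{equation}
\p_tu=|\nabla u|^2+R\big(x,S(t)\big),\qquad \max_xu(t,x)=0,\qquad u(0,\cdot)=u^0,
\label{eq:HJ}
\end{equation}
understood in the viscosity sense for equations that are measurable in time, as in \cite{PB,CL}.

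We use the uniqueness theorem of Calvez and Lam \cite{CL}, written here for $u$ and $S$ instead of $-u$ and $I=S_0-S$. Suppose that $R$ is $C^2$, with $\p_SR>0$ and $\sup_xR(x,S)<\infty$ for $S\le S_0$. Suppose that $u^0$ is locally Lipschitz, has maximum $0$ and tends to $-\infty$ at infinity. Then, on each bounded time interval, \eqref{eq:HJ} has at most one solution $(u,S)$ with $u$ locally Lipschitz and $S\le S_0$ of bounded variation, $S$ being determined almost everywhere.

\begin{theorem}\label{th:mut}
Assume \eqref{as:R}--\eqref{as:c}, \eqref{as:mut} and \eqref{as:u0}. As $\e\to0$, we have $u_\e\to u$ locally uniformly and $S_\e\to S$ in $L^1_{\rm loc}([0,\infty))$, where $(u,S)$ solves \eqref{eq:HJ}. The function $S$ is nonincreasing and is given by
\begin{equation}
S(t)=\min\{\lambda(x):\ u(t,x)=0\}.
\label{eq:Slim}
\end{equation}
For almost every $t$, any weak limit $n$ of $n_\e$ satisfies
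$$
\supp n(t)\subset\{u(t,\cdot)=0\}\cap\{\lambda=S(t)\},\qquad \int\eta\big(x,S(t)\big)\,n(t,dx)=D\big(S_0-S(t)\big).
$$
\end{theorem}

\begin{proof}
{\em 1st step. Compactness.}
The proof of \eqref{eq:bounds} applies to \eqref{eq:mut}, with constants independent of $\e$. The function $u_\e$ solves
$$
\p_tu_\e=\e\Delta u_\e+|\nabla u_\e|^2+R(x,S_\e).
$$
The comparison principle holds, since the equation for $n_\e$ is linear once $S_\e$ is given. We compare $u_\e$ with its translates in $x$, and with functions of the form $A\pm Ct\pm A'\sqrt{\e^2+|x-x_0|^2}$. On bounded time intervals this gives the usual estimates
$$
|\nabla u_\e|\le C,\qquad u_\e\le C-\frac{|x|}C,\qquad |u_\e(t,x)-u_\e(t',x)|\le C\big(|t-t'|+\e\big).
$$
Along a subsequence, $u_\e$ converges locally uniformly to a locally Lipschitz function $u$, and $S_\e$ generates a Young measure $(\nu_t)$ on $[S_m,S_0]$. Set $r(t,x)=\int R(x,s)\,\nu_t(ds)$. Passing to the limit in $\p_tu_\e\ge\e\Delta u_\e+R(x,S_\e)$ in the sense of distributions, we find
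\begin{equation}
u(t',x)\ge u(t,x)+\int_t^{t'}r(\sigma,x)\,d\sigma\qquad\text{for all }x\text{ and all } t\le t' .
\label{eq:super}
\end{equation}

The bound on the mass implies $u\le0$. Suppose that $\max u(t,\cdot)$ vanishes at $t_0$ and is negative on $(t_0,t_1]$. On that interval the mass tends to zero locally uniformly, so $S_\e\to S_0$ and $r>0$. This contradicts \eqref{eq:super}. Hence $\max u(t,\cdot)=0$ for all $t$.

We \emph{define} $S(t)$ by \eqref{eq:Slim}. The zero set of $u$ is compact over compact time intervals, so $S$ is lower semicontinuous.

\step{2nd step. The measure $\nu_t$ is carried by $[S(t),S_0]$.}
Let $s$ and $[t_1,t_2]$ be such that $S>s$ on $[t_1,t_2]$. We claim that $\int_{t_1}^{t_2}(s-S_\e)_+\,dt\to0$. Otherwise there are $\gamma>0$ and a further subsequence for which
$$
F_\e(t):=\int_{t_1}^t\big[(s-S_\e)_+-\gamma\big]\,d\sigma\qquad\text{satisfies}\qquad F_\e(t_2)\ge\gamma .
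$$
Let $t_\e$ be a minimum point of $F_\e$ on $[t_1,t_2]$. Then $t_2-t_\e\ge\gamma/S_0$, and we may assume that $t_\e\to\bar t$.

Consider $(n_\e,S_\e)(t_\e+\e\sigma)$ for $\sigma$ in bounded intervals of $[0,\infty)$. These measures are bounded and tight, and equicontinuous in $\sigma$ against smooth test functions. The rescaled nutrient is uniformly Lipschitz. The diffusion coefficient is now $\e^2$, so a subsequence converges to a solution $(\tilde n,\tilde S)$ of \eqref{eq:n}--\eqref{eq:S}. It satisfies $\supp\tilde n(0)\subset\{u(\bar t,\cdot)=0\}$. By Theorem~\ref{th:main}, $\tilde S$ tends to a limit which is at least $S(\bar t)>s$. On the other hand, the choice of $t_\e$ gives
$$
\int_0^\sigma\big[(s-\tilde S)_+-\gamma\big]\ge0\qquad\text{for all }\sigma>0 .
$$
This contradiction proves the claim.

For each rational $s$, it follows that $\nu_t([0,s))=0$ almost everywhere on the open set $\{S>s\}$. Hence $\nu_t([0,S(t)))=0$ for almost every $t$.

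\step{3rd step. Strong convergence.}
Since $r$ is uniformly Lipschitz in $x$, almost every $t$ is a Lebesgue point of $r(\cdot,x)$ for all $x$. For such $t$, choose $\bar x$ with $u(t,\bar x)=0$ and $\lambda(\bar x)=S(t)$. From \eqref{eq:super} and $u\le0$ we get $r(t,\bar x)\le0$. But $R(\bar x,\cdot)$ vanishes at $S(t)$ and is positive above it. By the 2nd step, $\nu_t$ is the Dirac mass at $S(t)$ for almost every $t$. This means that $S_\e\to S$ in $L^1_{\rm loc}$.

\step{4th step. Monotonicity.}
Take any $t$, and $\bar x$ as above. By \eqref{eq:super}, $\int_t^{t'}R(\bar x,S(\sigma))\,d\sigma\le0$ for all $t'>t$. So there are times $\sigma>t$, arbitrarily close to $t$, with $S(\sigma)\le S(t)$. For $t_0<t_1$, the set $\{t\in[t_0,t_1]:S(t)\le S(t_0)\}$ is closed, and by what precedes its largest element is $t_1$. Thus $S$ is nonincreasing.

\step{5th step. Conclusion.}
The function $u_\e-\int_0^tR(x,S_\e(\sigma))\,d\sigma$ solves a viscous Hamilton--Jacobi equation whose coefficients converge locally uniformly. By stability of viscosity solutions, as in \cite{PB}, the pair $(u,S)$ solves \eqref{eq:HJ}. Being monotone, $S$ has bounded variation, so the uniqueness theorem gives the convergence of the whole family. Finally, the strong convergence of $S_\e$ allows us to pass to the limit in \eqref{eq:mut} in the sense of distributions. This gives $R(x,S(t))\,n=0$ and the nutrient balance. The measure $n$ vanishes where $u<0$, because $n_\e=e^{u_\e/\e}$.
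\end{proof}

\section{Perspectives and open questions}

Competitive exclusion holds on a range of removal rates, $0<D_i\le2D$, which depends neither on the growth rates, nor on the number of species, nor on the nutrient supply.

We do not claim that the constant $2$ is optimal, but it is the limit of the present method. If $D=1$ and all removal rates equal $k>1$, the computation of Section~\ref{sec:cl} can be repeated with $Y=S_0-kX$, $(k-1)P=kS-Y$ and $Z=Y+\dot Y$. Inequality \eqref{eq:mv0} becomes
$$
T\,Z(b)\le(2-k)\,T\,Y(b)+(k-1)\big[J+(1-e^{-T})P(a)\big],
$$
and the first weight is negative for $k>2$. On each dip we have compared the growth rates with their values at a single level. A larger constant might come from using several levels together.

The proof gives no rate of convergence. It also does not show that $S$ has bounded variation on $(0,\infty)$, or that $S_\e$ has bounded variation uniformly in $\e$. Finally, we have not addressed the long-term behaviour of \eqref{eq:mut} for a fixed $\e>0$. Mutations destroy the trait-by-trait comparison used in Lemma~\ref{lm:dip}, and a substitute would be needed.

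\end{document}
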